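\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\HH{{\cal H}}
\def\TT{{\cal T}}
\def\CC{{\cal C}}
\def\1{{\bf 1}}
\def\ee{{\bf e}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\title{\Large\bf Green function decay and rectifiability for killed
subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a subordinate Brownian motion in $\R^d$ whose Laplace exponent
$\phi$ is a complete Bernstein function with a lower scaling property. The
natural boundary decay rate for Green functions of $X$ is
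$V(\delta)=\phi(\delta^{-2})^{-1/2}$, where $\delta$ is the distance to the
boundary. We show that this rate, seen from both sides, detects the
rectifiable part of a rough boundary. For any two disjoint bounded open sets,
the product of their Green functions is $o(V^2)$ at every point outside a
$(d-1)$-rectifiable set. Under a volume density condition there is a dichotomy
at $\HH^{d-1}$-almost every common boundary point. Either there is a tangent
plane and both Green functions are nontangentially comparable to $V(\delta)$,
or there is none and their product is $o(V^2)$. This is a counterpart, for
jump processes, of the two-phase theorem for harmonic measure. The main step
is a Green function estimate with Carleson's $\eps^2$ square function in the
exponent. The rectifiability theorem also holds for the mean exit times of all
nondegenerate symmetric stable processes.
\end{abstract}

\section{Introduction}

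Sharp estimates for Green functions of jump processes go back to
\cite{CS,Ku}, which treat the isotropic $\alpha$-stable process in a bounded
$C^{1,1}$ domain. Kim, Song and Vondra\v{c}ek \cite{KSV} found the form these
estimates take for subordinate Brownian motions. Let $W$ be a Brownian motion
in $\R^d$, $d\ge2$, with generator $\Delta$. Let $S$ be an independent
subordinator with Laplace exponent $\phi$, and put $X_t=W_{S_t}$, so that $X$
has generator $-\phi(-\Delta)$. For an open set $D$, let $\tau_D$ be the exit
time of $X$ from $D$, let $G_D(x,\cdot)$ be the density of the expected
occupation measure up to $\tau_D$, and let
$\delta_D(x)={\rm dist}(x,D^c)$. Put
\[
V(r):=\phi(r^{-2})^{-1/2}.
\]
Suppose that $\phi$ is a complete Bernstein function, comparable at infinity
to a regularly varying function of index in $(0,1)$ (with a transience
condition if $d=2$). The main theorem of \cite{KSV} says that in a bounded
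$C^{1,1}$ open set
\begin{equation}\label{e:KSV}
G_D(x,y)\asymp
\Big(1\wedge\frac{V(\delta_D(x))V(\delta_D(y))}{V(|x-y|)^2}\Big)
\frac{V(|x-y|)^2}{|x-y|^d}.
\end{equation}
Its proof has two stages. First, in any bounded $\kappa$-fat open set, $G_D$
is expressed through the single function $g_D(x):=G_D(x,x_0)\wedge1$, where
$x_0\in D$ is fixed. Then the smoothness of $\partial D$ is used to show that
\begin{equation}\label{e:rate}
g_D(x)\asymp V(\delta_D(x)).
\end{equation}

This rate has since been obtained for more processes and more domains. See
\cite{BGR} for isotropic unimodal processes and \cite{GKK,KW} for variable
kernels in $C^{1,\eta}$ sets. Grube and Ros-Oton \cite{GR} treat general
operators of order $2s$ under a Dini-type condition on the boundary. In
Lipschitz domains \eqref{e:rate} can fail at corners. There Colombo,
Fern\'andez-Real and Ros-Oton \cite{CFR} recently proved $L^2$ estimates for
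the fractional Laplacian which play the role of Dahlberg's theorem. All these
results assume some geometry and deduce the behavior of solutions. In this
paper we ask at which points of a rough boundary the rate \eqref{e:rate} holds,
and what geometry it forces.

For Brownian motion such questions have been studied in depth. Bishop,
Carleson, Garnett and Jones \cite{BCGJ} showed that the harmonic measures on
the two sides of a Jordan curve are mutually singular exactly when the tangent
points have zero length. Higher dimensional versions are in \cite{AMT,AMTV}.
Allen, Kriventsov and Neumayer \cite{AKN} proved that the points where the
Alt--Caffarelli--Friedman functional has a positive limit form a rectifiable
set. Fleschler, Tolsa and Villa \cite{FTV} proved Carleson's $\eps^2$
conjecture in all dimensions.

Two tools of that theory have no ready substitute for $X$. The first is a
measure on the boundary that controls the size of the Green function. A jump
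process typically leaves $D$ without touching $\partial D$, and a large Green
function does not force the boundary to have dimension $d-1$. For example,
let $X$ be $\alpha$-stable with $\alpha<1$. A compact set of Hausdorff
dimension strictly between $d-1$ and $d-\alpha$ is polar, so removing it from a
ball produces boundary points at which $g_D$ does not decay at all. The second
tool is the monotonicity formula of \cite{ACF}. For the fractional Laplacian a
version of it, with an exponent defined by a partition problem, was derived in
\cite{TVZ} by the extension method. We will not use a formula of this kind.

Throughout the paper we impose the following condition. It covers the
processes of \cite{KSV} and also allows a Gaussian component.

\medskip\noindent{\bf Assumption (A):} $\phi$ is a complete Bernstein function
with $\phi(0)=0$ and nonzero L\'evy measure, and there are $\gamma,c_0>0$ such
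that $\phi(\lambda s)\ge c_0\lambda^\gamma\phi(s)$ for all $\lambda,s\ge1$.
\medskip

Let $D_1$ and $D_2$ be disjoint nonempty bounded open sets. Write
$g_i=g_{D_i}$, extended by zero outside $D_i$, and put
\[
M_i(z,r):=\sup_{B(z,r)}g_i,\qquad
E:=\Big\{z\in\R^d:\ \limsup_{r\to0}\frac{M_1(z,r)M_2(z,r)}{V(r)^2}>0\Big\}.
\]
Clearly $E\subset\partial D_1\cap\partial D_2$. For a unit vector $n$ and
$\beta\in(0,1)$, let $\Gamma(z,n,\beta)=\{x:(x-z)\cdot n>\beta|x-z|\}$. A set
\emph{contains a cone at} $z$ if it contains $\Gamma(z,n,\beta)\cap B(z,r)$
for some $n,\beta$ and $r>0$. We call $z$ a \emph{tangent point} if there are
unit vectors $n_1=-n_2$ such that, for every $\beta\in(0,1)$, some $r>0$
satisfies $\Gamma(z,n_i,\beta)\cap B(z,r)\subset D_i$ for $i=1,2$. At a
tangent point, the local form of \eqref{e:rate} is
\begin{equation}\label{e:local}
g_i(x)\asymp V(\delta_{D_i}(x))\quad\text{as }x\to z\text{ in }
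\Gamma(z,n_i,\beta),\qquad i=1,2,\quad\beta\in(0,1),
\end{equation}
with constants that may depend on $z$ and $\beta$.

Our first theorem uses a volume density condition: there are $\kappa,R>0$
such that
\begin{equation}\label{e:vol}
|B(z,r)\setminus D_i|\ge\kappa|B(z,r)|,\qquad z\in\partial D_i,\quad
0<r\le R,\quad i=1,2.
\end{equation}
Call a bounded open set $D$ \emph{two-sided $\kappa$-fat} if, for all
$z\in\partial D$ and all $r$ below a fixed radius, both $B(z,r)\cap D$ and
$B(z,r)\setminus\overline D$ contain a ball of radius $\kappa r$. If $B$ is an
open ball containing $\overline D$, then $D_1=D$ and
$D_2=B\setminus\overline D$ satisfy \eqref{e:vol}, with a smaller $\kappa$.
Lipschitz domains and the von Koch snowflake are examples.

\begin{thm}\label{t:main}
Suppose that $D_1$ and $D_2$ satisfy \eqref{e:vol}. Then at $\HH^{d-1}$-almost
every $z\in\partial D_1\cap\partial D_2$ one of the following holds.
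\begin{itemize}
\item[\rm(i)] $z$ is a tangent point, and the estimates \eqref{e:local} hold.
\item[\rm(ii)] $z$ is not a tangent point, and
$M_1(z,r)M_2(z,r)=o(V(r)^2)$ as $r\to0$.
\end{itemize}
\end{thm}

Thus, up to $\HH^{d-1}$-null sets, $E$ is the set of tangent points. In
particular it does not depend on the process. The boundary is not assumed to
have finite or $\sigma$-finite measure.

The hard half of Theorem \ref{t:main} is the passage from Green functions to
geometry, and its core needs no condition on the sets. A set is
\emph{$(d-1)$-rectifiable} if it is covered, up to an $\HH^{d-1}$-null set, by
countably many $C^1$ hypersurfaces.

\begin{thm}\label{t:rect}
Let $D_1$ and $D_2$ be arbitrary disjoint bounded open sets.
\begin{itemize}
\item[\rm(a)] The set $E$ is $(d-1)$-rectifiable.
\item[\rm(b)] $\HH^{d-1}$-almost every point at which both $D_1$ and $D_2$
contain a cone is a tangent point, satisfies \eqref{e:local}, and belongs
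to $E$.
\end{itemize}
\end{thm}

Part (a) is the main contribution of the paper. To the best of our knowledge it
is new already for the fractional Laplacian in the plane. It extends to all
nondegenerate symmetric stable processes (Theorem \ref{t:stable}). For
Brownian motion, part (b) is a standard consequence of Dahlberg's theorem
\cite{Da}. Without \eqref{e:vol} we prove only these two inclusions, and not
an exact description of $E$.

Behind (a) is a quantitative estimate. Let $H_n=\{y:y\cdot n>0\}$. Following
\cite{FTV}, define
\[
\eps(z,r):=r^{1-d}\inf_{|n|=1}\HH^{d-1}\Big(\partial B(z,r)\cap
\big[((z+H_n)\setminus D_1)\cup((z+H_{-n})\setminus D_2)\big]\Big).
\]
This bounded quantity measures how far $D_1$ and $D_2$ are from cutting the
sphere into two hemispheres.

\begin{thm}\label{t:quant}
Suppose that $D_1$ and $D_2$ satisfy \eqref{e:vol}. There are
$c=c(d,\phi,\kappa)>0$ and $C<\infty$ such that, for every
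$z\in\partial D_1\cap\partial D_2$ and $0<r\le1$,
\[
M_1(z,r)M_2(z,r)\le C\,V(r)^2
\exp\Big(-c\int_r^1\eps(z,t)^2\,\frac{dt}t\Big).
\]
\end{thm}

The Brownian prototype of this bound comes from combining \cite{ACF} with the
quantitative Friedland--Hayman inequality of \cite{FTV2}. As a consequence we
get a converse to the theorem of \cite{KSV}.

\begin{corollary}\label{c:conv}
Let $D$ be two-sided $\kappa$-fat, let $D_1=D$ and
$D_2=B\setminus\overline D$ as above, and suppose that
$g_i\ge c\,V(\delta_{D_i})$ on $D_i$ for $i=1,2$. Then
$\sup_{z\in\partial D}\int_0^1\eps(z,t)^2\,dt/t<\infty$, the set $\partial D$
is $(d-1)$-rectifiable, and $\HH^{d-1}$-almost all of its points are tangent
points.
\end{corollary}

We now describe the three ingredients of the proofs. The first comes from
fluctuation theory. For a half-space seen from a boundary point, survival
probabilities are governed by Spitzer's formula \cite{Sp}, and they are
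multiplicative in the characteristic exponent. In a general open set these
relations hold as inequalities, and what we need is an explicit
\emph{remainder}. At each scale, the remainder is the probability that two
independent increments end on the same side of $\partial D$ while their sum
ends on the other side (Proposition \ref{p:spitzer}).

The second ingredient is geometric. Lemma \ref{l:stab} shows that this
probability controls the square of the distance from $D$ to a half-space. The
exact power matters, because the rectifiability criterion of \cite{FTV}
requires a square Dini condition. The averaging in the proof is modeled on
the self-correction argument for linearity tests \cite{BLR}, and the identity
\eqref{e:quad} is the one behind Kalai's proof of Arrow's theorem \cite{Ka}.
For Gaussian weights, a related stability estimate with a logarithmic loss is
due to Eldan \cite{El}. We use exponential weights and have no such loss.

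The third ingredient gives the lower bounds. We factor the Laplacian as a
product of $\phi(-\Delta)$ and a conjugate operator. An upper bound for the
conjugate process then turns Dahlberg's lower bound for Brownian motion into a
lower bound for $X$.

Section 2 collects preliminary estimates and the results we quote. Section 3
contains the upper bound for one arbitrary open set. In Section 4 we prove
Theorem \ref{t:quant} and Theorem \ref{t:rect}(a). Section 5 contains the lower
bounds and the proof of Theorem \ref{t:main}.

The letters $c,C$ denote positive constants that may change from line to line,
and $f\asymp g$ means $cg\le f\le Cg$. A subscript $z$ indicates dependence on
the point $z$. We write $B_r=B(0,r)$, $|A|$ for Lebesgue measure, and
$x=(\wt x,x_d)\in\R^{d-1}\times\R$.

\section{Preliminaries}

Let $p_t$ be the transition density of $W$, and let $\ee_a$ be an independent
exponential time of rate $a$. We use $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and
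$s_D(x)=\E_x\tau_D$. The function $s_D$ is bounded if $D$ is. The process $X$
has radially decreasing transition densities and a L\'evy density $j(|y|)$,
where $j$ is positive and decreasing. The function $V$ is increasing, and
$V(2r)\le2V(r)$ because $\phi$ is concave.

A Bernstein function is \emph{complete} if its L\'evy measure has a completely
monotone density. If $\psi\not\equiv0$ is complete, then so are
$\psi(1+\lambda)$ and $\lambda/\psi(\lambda)$, and $1/\psi$ is a Stieltjes
function \cite[Proposition 7.1, Theorem 7.3]{SSV}. Let $\CC$ be the class of
complete Bernstein functions with $\psi(0)=1$. By \cite[Theorem 6.10]{SSV},
for $\psi\in\CC$ there is $\eta:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{e:exp}
\log\psi(\lambda)=\int_0^\infty\Big(\frac1s-\frac1{s+\lambda}\Big)\eta(s)\,ds
=\int_0^\infty(1-e^{-\lambda t})\,\theta_\psi(t)\,\frac{dt}t,
\end{equation}
where $\theta_\psi(t):=t\int_0^\infty e^{-st}\eta(s)\,ds\in[0,1]$. We
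abbreviate $\theta:=\theta_{1+\phi}$.

\begin{lemma}\label{l:theta}
{\rm(a)} If $\psi\in\CC$, then
$\exp\big(-\int_{r^2}^1\theta_\psi(t)\,dt/t\big)\asymp1/\psi(r^{-2})$ for
$0<r\le1$.

\noindent{\rm(b)} There are $t_0,c>0$ such that $\theta\ge c$ on $(0,t_0]$.
\end{lemma}

\begin{proof}
(a) Let $\lambda=r^{-2}$. By \eqref{e:exp},
\[
\Big|\log\psi(\lambda)-\int_{1/\lambda}^1\theta_\psi\,\frac{dt}t\Big|
\le\int_0^{1/\lambda}\lambda\,dt+\int_{1/\lambda}^\infty e^{-\lambda t}
\,\frac{dt}t+\int_1^\infty\theta_\psi\,\frac{dt}t\le2+2\log\psi(1).
\]
(b) Let $\psi=1+\phi$, $\lambda=1/t$ and $L>1$. Splitting the integral at
$\lambda/L$ and $L\lambda$ gives
\[
\log\frac{\psi(L\lambda)}{\psi(\lambda/L)}
=\int_0^\infty\Big(\frac1{s+\lambda/L}-\frac1{s+L\lambda}\Big)\eta(s)\,ds
\le2+\int_{\lambda/L}^{L\lambda}\eta(s)\,\frac{ds}s\le2+Le^L\theta(t).
\]
By (A), we can fix $L$ so that the left side is at least $3$ for all
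$\lambda\ge L$.
\end{proof}

\begin{lemma}\label{l:res}
Let $\pi_a$ be the law of $X_{\ee_a}-X_0$. There are $r_0,c>0$ with the
following property. If $r\le r_0$, $\lambda=(2r)^{-2}$ and
$\phi(\lambda)/64\le a\le\phi(\lambda)/8$, then
$\pi_a(dy)\ge c\,r^{-d}e^{-|y|/r}\,dy$.
\end{lemma}

\begin{proof}
The Stieltjes function $a/(a+\phi)$ equals $1$ at zero and vanishes at
infinity. Hence
\[
\frac a{a+\phi(u)}=\int_{(0,\infty)}\frac s{s+u}\,\sigma_a(ds)
\]
for a probability measure $\sigma_a$. By Fourier transform,
$\pi_a=\int\pi_s^W\sigma_a(ds)$, where $\pi_s^W$ is the law of
$W_{\ee_s}-W_0$. By (A) there is $L>1$ with
$\phi(\lambda/L)\le\phi(\lambda)/512\le a/8$ whenever $\lambda\ge L$. For such
$\lambda$,
\[
\sigma_a([\lambda,\infty))\le\frac{2a}{a+\phi(\lambda)}\le\frac29,\qquad
\sigma_a((0,\lambda/L])\le\frac{2\phi(\lambda/L)}{a+\phi(\lambda/L)}\le\frac29.
\]
So $\sigma_a((\lambda/L,\lambda))\ge1/2$. The density of $\pi_1^W$ is
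$\int_0^\infty e^{-t}p_t(y)\,dt$. It is at least $ce^{-2|y|}$, as one sees by
keeping only $1+|y|/2\le t\le2+|y|/2$. By scaling, the density of $\pi_s^W$ is
at least $cs^{d/2}e^{-2\sqrt s|y|}$. For $s\in(\lambda/L,\lambda)$ this is at
least $cr^{-d}e^{-|y|/r}$.
\end{proof}

The next lemma lets us work with survival probabilities in place of Green
functions.

\begin{lemma}\label{l:green}
If $D$ is bounded and open, then
$g_D(x)\asymp s_D(x)\asymp\P_x(\tau_D>\ee_1)$ for $x\in\R^d$. The second
comparison holds for every L\'evy process for which $s_D$ is bounded.
\end{lemma}

\begin{proof}
Let $u(x)=\P_x(\tau_D>\ee_1)=\E_x[\tau_D\wedge\ee_1]$. The Markov property at
$\ee_1$ gives $u\le s_D\le(1+\|s_D\|_\infty)u$.

For the first comparison, choose $\rho$ with $B(x_0,2\rho)\subset D$. Let
$K=\overline{B(x_0,\rho)}$ and $U=D\setminus K$. On $K$ both $s_D$ and
$G_D(\cdot,x_0)$ are bounded below by a positive constant. For $G_D$ this holds
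because $G_D(y,x_0)$ dominates the heat kernel of $W$ killed outside
$B(x_0,2\rho)$, integrated in time against the potential measure of $S$.

Next, $G_D(y,x_0)\le C|y-x_0|^{-d}+C$. Indeed, by radial monotonicity the
density of $X_t-X_0$ at $v$ is at most $C|v|^{-d}$, which handles the times
$t\le1$. The density of $X_1$ is bounded by (A). So for $t>1$ the killed
transition density is at most $C\,\P_y(\tau_D>t-1)$, which is integrable in $t$
uniformly in $y$.

Let $x\in U$ and $h(x)=\P_x(X_{\tau_U}\in K)$. If $F\ge0$ vanishes outside
$B(x_0,\rho/2)$, the L\'evy system formula gives
\[
j({\rm diam}\,D)\,s_U(x)\int F\le\E_xF(X_{\tau_U})\le j(\rho/2)\,s_U(x)\int F.
\]
In particular $s_U\le Ch$, and therefore
$s_D(x)=s_U(x)+\E_xs_D(X_{\tau_U})\asymp h(x)$. We also have
$G_D(x,x_0)=\E_xG_D(X_{\tau_U},x_0)$. This is at least $ch(x)$. Splitting
according to whether $X_{\tau_U}\in B(x_0,\rho/2)$ shows that it is at most
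$j(\rho/2)s_U(x)s_D(x_0)+Ch(x)\le Ch(x)$. Thus $g_D\asymp s_D$ on $U$, and both
functions are comparable to $1$ on $K$.
\end{proof}

We will quote three theorems.

\begin{thm}[{\cite[Theorem A]{FTV}}]\label{t:FTV}
For any disjoint open sets $D_1,D_2\subset\R^d$, the set
$\{z:\int_0^1\eps(z,r)^2\,dr/r<\infty\}$ is $(d-1)$-rectifiable.
\end{thm}

\begin{thm}[Dahlberg]\label{t:Dahl}
Let $\Omega$ be a bounded Lipschitz domain, let $G^W_\Omega$ be its Brownian
Green function, and let $x_0\in\Omega$. At $\HH^{d-1}$-almost every
$z\in\partial\Omega$ there is a tangent plane, with inner normal $n$, and for
every $\beta\in(0,1)$,
\[
\liminf_{\Gamma(z,n,\beta)\ni x\to z}\frac{G_\Omega^W(x,x_0)}{|x-z|}>0.
\]
\end{thm}

This combines two facts with Lebesgue's differentiation theorem. Harmonic
measure and surface measure are mutually absolutely continuous (\cite{Da}; for
$d=2$ this is the F.\ and M.\ Riesz theorem). Also, the harmonic measure of
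$B(z,r)$ is comparable to $r^{d-2}G^W_\Omega(x,x_0)$ for $x$ in the cone with
$|x-z|=r$ small \cite{Da,JK}.

\begin{thm}\label{t:CZ}
Let $f:\R^{d-1}\to\R$ be Lipschitz. Let $K$ be odd and smooth on
$\R^d\setminus\{0\}$, with $|\nabla^kK(v)|\le C_k|v|^{1-d-k}$ for all $k\ge0$.
Write $y=(\wt y,f(\wt y))$ and $z=(\wt z,f(\wt z))$. If $F\in L^2(\R^{d-1})$,
then
\[
\sup_{r>0}\Big|\int_{|y-z|>r}K(y-z)F(\wt y)\,d\wt y\Big|<\infty
\quad\text{for almost every }\wt z.
\]
\end{thm}

This is the $L^2$ boundedness of odd singular integrals on Lipschitz graphs
(\cite{CMM}; for general kernels see \cite{DS,To}), together with Cotlar's
inequality.

\begin{example}
Let $0<\alpha'<\alpha<2$. Assumption (A) holds for $\lambda^{\alpha/2}$, for
$(1+\lambda)^{\alpha/2}-1$ and for $\lambda^{\alpha/2}+\lambda^{\alpha'/2}$. By
Potter's bounds it holds for every Laplace exponent treated in \cite{KSV}. It
also holds for $\lambda+\lambda^{\alpha/2}$ and $\lambda/\log(1+\lambda)-1$,
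which are not treated there. It fails for the geometric stable exponent
$\log(1+\lambda^{\alpha/2})$.
\end{example}

\section{Green function upper estimates on arbitrary open sets}

For a L\'evy process $Y$ and an open set $D$, let $u_D^Y(x)$ be the probability
that $Y$, started at $x$, stays in $D$ up to time $\ee_1$. The characteristic
exponent $\Psi$ of $Y$ is defined by
$\E_0e^{i\xi\cdot Y_t}=e^{-t\Psi(\xi)}$. The first two results hold for all
L\'evy processes.

\begin{prop}\label{p:prod}
Let $Y^1,Y^2,Y^3$ be L\'evy processes whose exponents satisfy
$1+\Psi_3=(1+\Psi_1)(1+\Psi_2)$, and let $D\ni0$ be open. Write
$u_i=u_D^{Y^i}$, let $\tau_i$ be the exit time of $Y^i$ from $D$, and put
\[
\mu_i(\cdot)=\E_0\int_0^{\tau_i}e^{-t}\1_{\{Y_t^i\in\,\cdot\}}\,dt,\qquad
\nu_i(\cdot)=\E_0\big[e^{-\tau_i};\,Y^i_{\tau_i}\in\cdot\,\big].
\]
Then
\[
u_3(0)+(\mu_1*\mu_2)(D^c)+\int u_3\,d(\nu_1*\nu_2)\le u_1(0)\,u_2(0).
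\]
\end{prop}

\begin{proof}
Let $R_i$ be the law of $Y^i_{\ee_1}$ under $\P_0$. Its Fourier transform is
$1/(1+\Psi_i)$, so $R_3=R_1*R_2$. By the strong Markov property,
$\mu_i=R_i*(\delta_0-\nu_i)$. Therefore the finite signed measure
$\varrho=(\delta_0-\nu_1)*(\delta_0-\nu_2)$ satisfies
\[
R_3*\varrho=\mu_1*\mu_2\ge0,\qquad\varrho(\R^d)=u_1(0)u_2(0).
\]

Let $\zeta_k$ be the hitting time by $Y^3$ of the open set
$\{y:{\rm dist}(y,D^c)<1/k\}$, and let $h_k(y)=\E_ye^{-\zeta_k}$. Let $(P_t)$
be the semigroup of $Y^3$. Then $h_k=1$ on $D^c$, and
$e^{-t}P_th_k\uparrow h_k$ as $t\downarrow0$. Put
$f_t=t^{-1}(h_k-e^{-t}P_th_k)$. We have
$f_t\ge t^{-1}(1-e^{-t})\1_{D^c}$, and
\[
\int f_t(y+y')\,R_3(dy')=\frac1t\int_0^te^{-s}P_sh_k(y)\,ds\longrightarrow
h_k(y)
\]
boundedly as $t\to0$. Hence
\[
\int h_k\,d\varrho=\lim_{t\to0}\int f_t\,d(\mu_1*\mu_2)\ge(\mu_1*\mu_2)(D^c).
\]
The measures $\nu_1$ and $\nu_2$ are carried by $D^c$, where $1-h_k$ vanishes.
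So
\[
\int(1-h_k)\,d\varrho=1-h_k(0)+\int(1-h_k)\,d(\nu_1*\nu_2).
\]
Add the last two displays. By quasi-left-continuity $\zeta_k\uparrow\tau_3$
almost surely, so $1-h_k\uparrow u_3$. Letting $k\to\infty$ finishes the proof.
\end{proof}

For a Borel set $A$, put
\[
I_A(a,b):=\1_{\{\1_A(a)=\1_A(b)\ne\1_A(a+b)\}},\qquad a,b\in\R^d.
\]
This function vanishes identically when $A=H_n$.

\begin{prop}\label{p:spitzer}
Let $Y$ be a L\'evy process, and let $\pi_a$ be the law of $Y_{\ee_a}-Y_0$. Let
$D$ be open, $x\in D$ and $A=D-x$. Then
\[
u_D^Y(x)\le\exp\Big(-\int_1^\infty\pi_a(A^c)\,\frac{da}a
-\frac1{16}\sum_{k\ge0}T_k\Big),\qquad
T_k:=\iint I_A\,d\pi_{2\cdot4^k}\,d\pi_{4^{k+1}}.
\]
\end{prop}

\begin{proof}
For $0<a<b$, let $Y^{a,b}$ be the compound Poisson process with jump rate
$(b-a)/a$ and jump law $\pi_b$. Since $\pi_b$ has Fourier transform
$b/(b+\Psi)$, the exponent of $Y^{a,b}$ satisfies
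\[
1+\Psi^{a,b}=\frac{1+\Psi/a}{1+\Psi/b}.
\]
Let $v(a,b)=u_A^{Y^{a,b}}(0)$. Proposition \ref{p:prod} gives
\begin{equation}\label{e:sub}
u_D^Y(x)\le v(1,b)\quad(b>1),\qquad v(a,b')\le v(a,b)\,v(b,b')\quad(a<b<b').
\end{equation}
The first jump of $Y^{a,b}$ precedes $\ee_1$ with probability $1-a/b$. Hence
$v(a,b)\le1-(1-a/b)\pi_b(A^c)$. The function $b\mapsto\pi_b(A^c)$ is
continuous. Applying \eqref{e:sub} along finer and finer partitions of $[a,b]$,
we get
\[
v(a,b)\le Q(a,b):=\exp\Big(-\int_a^b\pi_s(A^c)\,\frac{ds}s\Big).
\]

Now let $a=4^k$. Apply Proposition \ref{p:prod} in the set $A$, with
$Y^1=Y^{a,2a}$, $Y^2=Y^{2a,4a}$ and $Y^3=Y^{a,4a}$. These processes jump at
rates $1$, $1$ and $3$. Keeping only the first jump, we find
\[
\mu_1\ge\tfrac14\pi_{2a}|_A,\quad\mu_2\ge\tfrac14\pi_{4a}|_A,\quad
\nu_1\ge\tfrac12\pi_{2a}|_{A^c},\quad\nu_2\ge\tfrac12\pi_{4a}|_{A^c}.
\]
Also $u_3\ge1/4$ on $A$, since $Y^3$ makes no jump before $\ee_1$ with
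probability $1/4$. The two remainder terms thus add up to at least $T_k/16$.
Since $Q\le1$,
\[
v(4^k,4^{k+1})\le Q(4^k,4^{k+1})-T_k/16\le Q(4^k,4^{k+1})\,e^{-T_k/16}.
\]
Multiply over $k$ and use \eqref{e:sub}.
\end{proof}

We return to subordinate Brownian motions. For $\psi\in\CC$, write $u_D^\psi$
for $u_D^Y$, where $Y$ is $W$ subordinated with Laplace exponent $\psi-1$.

\begin{lemma}\label{l:lin}
Let $\psi\in\CC$, and let $Y$ be as above. If $x\in D$, $A=D-x$ and
$|x-z|\le r\le1$, then
\begin{equation}\label{e:lin}
\int_1^\infty\pi_a(A^c)\,\frac{da}a\ge
\int_0^{r^2}\P_x(W_t\notin D)\,\theta_\psi(t)\,\frac{dt}t
+\int_{r^2}^1\P_z(W_t\notin D)\,\theta_\psi(t)\,\frac{dt}t-2.
\end{equation}
In particular,
\begin{equation}\label{e:lin2}
u_D^\psi(x)\le e^2\exp\Big(-\int_{r^2}^1\P_z(W_t\notin D)\,\theta_\psi(t)\,
\frac{dt}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_a$ be the law of the subordinator at time $\ee_a$. Then
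\[
\int_1^\infty\!\int(1-e^{-\lambda t})\,\ell_a(dt)\,\frac{da}a
=\int_1^\infty\frac{\psi(\lambda)-1}{a+\psi(\lambda)-1}\,\frac{da}a
=\log\psi(\lambda).
\]
By \eqref{e:exp} and uniqueness of the L\'evy measure,
$\int_1^\infty\ell_a\,da/a=\theta_\psi(t)\,dt/t$ on $(0,\infty)$. So the left
side of \eqref{e:lin} equals
$\int_0^\infty\P_x(W_t\notin D)\theta_\psi(t)\,dt/t$. Now use
$|\P_x(W_t\notin D)-\P_z(W_t\notin D)|\le r/\sqrt t$ for $t\ge r^2$. The bound
\eqref{e:lin2} follows from Proposition \ref{p:spitzer}.
\end{proof}

To express the remainder geometrically, let $w(y)=e^{-|y|}$ and define
\[
\TT(A):=\iint I_A(a,b)\,w(a)w(b)\,da\,db,\qquad
\TT_D(z,r):=\TT\big((D-z)/r\big).
\]
The functional $\TT$ is bounded. A change of variables gives
\begin{equation}\label{e:doub}
\TT_D(z,t)\ge4^{-d}\,\TT_D(z,r),\qquad r\le t\le2r.
\end{equation}
With $\chi=2\cdot\1_A-1$, we have
\begin{equation}\label{e:quad}
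4I_A(a,b)=1+\chi(a)\chi(b)-\chi(a)\chi(a+b)-\chi(b)\chi(a+b).
\end{equation}
So, up to an additive constant, $\TT(A)$ is the integral of $\chi(a)\chi(b)$
against the kernel $\frac14w(a)w(b)-\frac12w(a)w(b-a)$. The gradient of this
kernel is integrable on $\R^{2d}$. It follows that
\begin{equation}\label{e:lip}
|\TT_D(x,t)-\TT_D(z,t)|\le C(d)\,|x-z|/t.
\end{equation}

\begin{thm}\label{t:one}
There is $c=c(d,\phi)>0$ such that every bounded open set $D$ satisfies, for
some $C$ and all $|x-z|\le r\le1$,
\[
g_D(x)\le C\exp\Big(-\int_0^{r^2}\P_x(W_t\notin D)\,\theta(t)\frac{dt}t
-\int_{r^2}^1\P_z(W_t\notin D)\,\theta(t)\frac{dt}t
-c\int_r^1\TT_D(z,t)\frac{dt}t\Big).
\]
\end{thm}

\begin{proof}
We may assume that $x\in D$. Use Lemma \ref{l:green}, Proposition
\ref{p:spitzer} with $Y=X$, and \eqref{e:lin} with $\psi=1+\phi$. It remains to
bound $\sum T_k$ from below.

Decrease the constant $r_0$ of Lemma \ref{l:res} so that $r_0\le1/2$ and
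$\phi((2r_0)^{-2})\ge32$. For $t\le r_0$, let $k=k(t)\ge0$ be the integer with
\[
\tfrac1{32}\,\phi((2t)^{-2})<4^{k+1}\le\tfrac18\,\phi((2t)^{-2}).
\]
Lemma \ref{l:res} applies to both $\pi_{2\cdot4^k}$ and $\pi_{4^{k+1}}$, so
$T_{k(t)}\ge c\,\TT_D(x,t)$. By (A), the level sets of $k(\cdot)$ have
uniformly bounded measure with respect to $dt/t$. Using \eqref{e:lip} and the
boundedness of $\TT$, we conclude that
\[
\sum_{k\ge0}T_k\ge c\int_0^{r_0}\TT_D(x,t)\,\frac{dt}t
\ge c\int_r^1\TT_D(z,t)\,\frac{dt}t-C.\qedhere
\]
\end{proof}

\section{Two-phase estimates and rectifiability}

The following lemma is the key to the geometric conclusions. It says that if a
set and its complement are both substantial and both almost closed under
addition, then they are almost half-spaces.

\begin{lemma}\label{l:stab}
Let $A$ be a Borel set such that $A$ and $A^c$ each fill at least the fraction
$\kappa>0$ of $B_{1/8}$. Then there is a unit vector $n$ such that
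\[
\int_{B_{1/4}\cap(A\triangle H_n)}|a\cdot n|\,da\le C(d,\kappa)\,\TT(A).
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$ and $\kappa$. The left side is
bounded, so we may assume that $\TT(A)$ is small. Let $\beta>0$ be small, with
$\TT(A)\le\beta^2$. Put $f=\1_A$, $\chi=2f-1$, and
\begin{gather*}
F(a)=\int\big(f(a+b)-f(b)\big)w(b)\,db,\qquad
\omega(a)=\int|f(a+b)-f(b)|\,w(b)\,db,\\
\zeta(a)=\int I_A(a,b)\,w(b)\,db.
\end{gather*}
Then $\int_{B_1}\zeta\le e\,\TT(A)\le3\beta^2$. Checking cases shows that
\[
|f(a+b)-f(b)|=\chi(a)\big(f(a+b)-f(b)\big)+2I_A(a,b).
\]
Therefore
\begin{equation}\label{e:s1}
\omega(a)=\chi(a)F(a)+2\zeta(a).
\end{equation}
The function $F$ is $C^1$, with $F(0)=0$ and
$\nabla F(a)=-\int f(a+b)\nabla w(b)\,db$. Put $v=\nabla F(0)$ and
$L=\int w$. Since $|\nabla w|=w$ almost everywhere,
\begin{equation}\label{e:s2}
|\nabla F|\le L,\qquad|\nabla F(a)-v|\le\omega(a).
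\end{equation}
If $|a|\le1/4$, then $|w(b\pm a)-w(b)|\le\frac13w(b)$. It follows that
$\int|f(a+a'+b)-f(a+b)|\,w(b)\,db\le2\omega(a')$ for every $a'$. Hence
\begin{equation}\label{e:s3}
|F(a+a')-F(a)|\le2\omega(a'),\qquad\omega(a)\le\omega(a+a')+2\omega(a').
\end{equation}
For the same $a$, a change of variables gives
\begin{equation}\label{e:s4}
|F(a)+F(-a)|=\Big|\int\big(f(a+b)-f(b)\big)\big(w(b)-w(a+b)\big)\,db\Big|
\le\tfrac13\,\omega(a).
\end{equation}

\emph{Step 1: the set where $F$ is small is a thick layer.} Consider the pairs
$b\in A\cap B_{1/8}$ and $a+b\in B_{1/8}\setminus A$. They show that
$\int_{B_{1/4}}\omega\ge c$. Since $\beta$ is small, there are $c_1>0$ and
$a_0\in B_{1/4}$ with $\omega(a_0)-12\zeta(a_0)\ge c_1$. By \eqref{e:s1} and
\eqref{e:s4},
\begin{equation}\label{e:s5}
\chi(a_0)F(a_0)\ge\tfrac56\,\omega(a_0)\ge\tfrac12c_1,\qquad
\chi(a_0)F(-a_0)\le-\tfrac12\,\omega(a_0)\le-\tfrac12c_1.
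\end{equation}
Let $y\perp a_0$ with $|y|<\min\{c_1/(4L),1/4\}$. On the segment from $y-a_0$
to $y+a_0$, the $L$-Lipschitz function $F$ takes all values in
$[-c_1/4,c_1/4]$. So $|F|\le\beta$ on a part of this segment of length at least
$2\beta/L$. By Fubini's theorem, the set
\[
Z=\{a'\in B_{1/2}:|F(a')|\le\beta\}
\]
has measure at least $c\beta$.

\emph{Step 2: a pointwise bound for $\omega$.} Let $a\in B_{1/4}$ and
$a'\in Z$. By \eqref{e:s1} and \eqref{e:s3},
\begin{align*}
\omega(a)&\le|F(a+a')|+2\zeta(a+a')+2\omega(a')\\
&\le|F(a)|+2\zeta(a+a')+4\omega(a')
\le|F(a)|+4\beta+2\zeta(a+a')+8\zeta(a').
\end{align*}
Average over $a'\in Z$. Since $\int_{B_1}\zeta\le3\beta^2$ and
$|Z|\ge c\beta$, we obtain
\begin{equation}\label{e:s6}
\omega(a)\le|F(a)|+C_1\beta\qquad\text{for every }a\in B_{1/4}.
\end{equation}

\emph{Step 3: comparison of $F$ with a linear function.} Fix $a\in B_{1/4}$,
and let $h(t)=F(ta)-t\,a\cdot v$ for $t\in[0,1]$. Then $h(0)=0$. By
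\eqref{e:s2} and \eqref{e:s6},
\[
|h'(t)|\le|a|\,\omega(ta)\le\tfrac14\big(|h(t)|+|a\cdot v|+C_1\beta\big).
\]
Thus $\max|h|\le\frac14(\max|h|+|a\cdot v|+C_1\beta)$, which gives
\begin{equation}\label{e:s7}
|F(a)-a\cdot v|\le\tfrac13|a\cdot v|+\tfrac13C_1\beta.
\end{equation}
Taking $a=a_0$ and using \eqref{e:s5}, we see that $|v|\ge c_1$ when $\beta$ is
small. Put $n=v/|v|$.

\emph{Step 4: conclusion.} Let $a\in B_{1/4}\cap(A\triangle H_n)$. Then
$\chi(a)\,a\cdot v=-|a\cdot v|$. By \eqref{e:s1} and \eqref{e:s7},
\[
0\le\omega(a)\le-\tfrac23|a\cdot v|+\tfrac13C_1\beta+2\zeta(a).
\]
So either $|a\cdot v|\le C_1\beta$ or $|a\cdot v|\le6\zeta(a)$. Points of the
first kind lie in a slab of width $C\beta$, and contribute at most $C\beta^2$
to the integral. Points of the second kind contribute at most
$C\int_{B_1}\zeta\le C\beta^2$. The vector $n$ does not depend on $\beta$, so we
may let $\beta^2\downarrow\TT(A)$.
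\end{proof}

From now on $D_1$ and $D_2$ are disjoint bounded open sets, and
$N=\R^d\setminus(D_1\cup D_2)$. Put
\[
\Theta(z,r)=\frac{|D_1\cap B(z,r)|}{|B(z,r)|},\qquad
\Lambda(z,r)=\frac{|N\cap B(z,r)|}{|B(z,r)|},\qquad
J(z,r)=\TT_{D_1}(z,r)+\Lambda(z,r).
\]
The function $J$ also satisfies \eqref{e:doub}. Consequently,
\begin{equation}\label{e:J0}
\int_0^1J(z,t)\,\frac{dt}t<\infty\quad\text{implies}\quad
\lim_{r\to0}J(z,r)=0.
\end{equation}

\begin{lemma}\label{l:eps}
Suppose that $\kappa\le\Theta(z,r/8)\le1-\kappa$. Then, with $C=C(d,\kappa)$,
\begin{equation}\label{e:eps}
\int_{r/8}^{r/4}\eps(z,t)^2\,\frac{dt}t\le C\,J(z,r).
\end{equation}
Moreover, there is a unit vector $n$ with
\begin{equation}\label{e:solid}
\big|B(z,r/4)\cap(D_1\triangle(z+H_n))\big|\le C\,r^d\,J(z,r)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By translation and scaling, assume that $z=0$ and $r=1$. Take $n$ from Lemma
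\ref{l:stab} with $A=D_1$, and put $P=D_1\triangle H_n$. For every $\beta>0$ we
have $|B_{1/4}\cap P|\le C\beta+C\,\TT(D_1)/\beta$. This gives \eqref{e:solid}.

For $t\in[1/8,1/4]$, let $m(t)=\HH^{d-1}(\partial B_t\cap P)$. The part of
$\partial B_t$ where $|a\cdot n|\le\beta$ has measure at most $C\beta$. So
$|a\cdot n|\ge c\,m(t)$ on at least half of $\partial B_t\cap P$, and
\[
m(t)^2\le C\int_{\partial B_t\cap P}|a\cdot n|\,d\HH^{d-1}.
\]
Since $H_{-n}\setminus D_2\subset P\cup N$, we have
$\eps(0,t)^2\le Cm(t)^2+C\,\HH^{d-1}(\partial B_t\cap N)$. Integrating in $t$
proves \eqref{e:eps}.
\end{proof}

\begin{prop}\label{p:two}
There are $c=c(d,\phi)>0$ and $C<\infty$ such that, for $z\in\R^d$, $0<r\le1$
and $x_1,x_2\in B(z,r)$,
\[
g_1(x_1)g_2(x_2)\le C\,V(r)^2\exp\Big(-c\int_r^1J(z,t)\,\frac{dt}t
-\sum_{i=1}^2\int_0^{r^2}\P_{x_i}(W_t\notin D_i)\,\theta(t)\,\frac{dt}t\Big).
\]
\end{prop}

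\begin{proof}
Multiply the bounds of Theorem \ref{t:one} for $D_1$ and $D_2$. Since the sets
are disjoint,
\[
\P_z(W_t\notin D_1)+\P_z(W_t\notin D_2)=1+\P_z(W_t\in N)
\ge1+c\,\Lambda(z,\sqrt t).
\]
By Lemma \ref{l:theta}(a), the term $1$ produces a factor comparable to
$(1+\phi(r^{-2}))^{-1}\le V(r)^2$. By Lemma \ref{l:theta}(b), the other term
contributes at least $c\int_r^1\Lambda(z,t)\,dt/t-C$ to the exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
Let $z\in\partial D_1\cap\partial D_2$ and $r\le R$. Applying \eqref{e:vol} to
both sets gives
\begin{equation}\label{e:nondeg}
\kappa-\Lambda(z,r/8)\le\Theta(z,r/8)\le1-\kappa.
\end{equation}
If $\Lambda(z,r/8)\le\kappa/2$, then \eqref{e:eps} holds by Lemma \ref{l:eps}.
Otherwise $J(z,r)\ge8^{-d}\kappa/2$, and \eqref{e:eps} holds because $\eps$ is
bounded. Integrating \eqref{e:eps} against $dr/r$, we find
\begin{equation}\label{e:epsJ}
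\int_r^1\eps(z,t)^2\,\frac{dt}t\le C(d,\kappa)\int_r^1J(z,t)\,\frac{dt}t+C,
\qquad0<r\le1.
\end{equation}
Now apply Proposition \ref{p:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rect}(a)]
Let $z\in E$. By Proposition \ref{p:two}, $\int_0^1J(z,t)\,dt/t<\infty$, and so
$J(z,r)\to0$ by \eqref{e:J0}. Using \eqref{e:solid} with arbitrarily small
$\kappa$, we see that every limit point of $\Theta(z,r)$ as $r\to0$ lies in
$\{0,\frac12,1\}$. Since $\Theta(z,\cdot)$ is continuous, it converges to one
of these three numbers.

Suppose that the limit is $0$ or $1$. Then one of the sets, say $D_i$, has
Lebesgue density zero at $z$. Choose $L$ with $\P_0(|W_1|>L)\le1/4$, and fix
$\beta\in(0,1)$. For $x\in B(z,r)$ and $\beta^2r^2\le t\le r^2$,
\[
\P_x(W_t\in D_i)\le\tfrac14+C(\beta r)^{-d}\,|D_i\cap B(z,(L+1)r)|.
\]
This is at most $1/2$ when $r$ is small. By Lemma \ref{l:theta}(b), the last
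sum in Proposition \ref{p:two} is then at least $c\log(1/\beta)$. Hence
\[
\limsup_{r\to0}\frac{M_1(z,r)M_2(z,r)}{V(r)^2}\le C\beta^c.
\]
As $\beta$ is arbitrary, this contradicts $z\in E$.

So $\Theta(z,r)\to1/2$, and \eqref{e:eps} holds for all small $r$. Integrating
it gives $\int_0^1\eps(z,t)^2\,dt/t<\infty$. This holds at every $z\in E$, so
$E$ is rectifiable by Theorem \ref{t:FTV}.
\end{proof}

Rotational symmetry played only a small part in this argument. In the next
theorem the L\'evy measure may be singular.

\begin{thm}\label{t:stable}
Let $Y$ be a symmetric $\alpha$-stable L\'evy process in $\R^d$,
$0<\alpha<2$, which is not concentrated on a hyperplane. Then Theorems
\ref{t:rect}{\rm(a)} and \ref{t:quant} hold with $V(r)=r^{\alpha/2}$ and with
$g_i$ replaced by the mean exit time of $Y$ from $D_i$. The constants depend on
$Y$ in place of $\phi$.
\end{thm}

\begin{proof}
The transition density $q_t(y)=t^{-d/\alpha}q_1(t^{-1/\alpha}y)$ is bounded and
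continuous, and $q_1(0)>0$. Also $\nabla q_1\in L^1$, because the part of $Y_1$
made of jumps smaller than $1$ has a Schwartz density.

Choose $\rho>0$ with $q_t\ge c$ on $B_{3\rho}$ for $t\in[1,2]$. Chaining through
$k$ steps gives $q_t(y)\ge c^k$ for $|y|\le k\rho$ and $t\in[k,2k]$, with a
smaller $c$. Hence $\pi_2$ and $\pi_4$ have densities at least
$ce^{-|y|/r_0}$, for some $r_0>0$. By scaling, $T_k\ge c\,\TT_D(x,t)$ whenever
$4^{-(k+1)/\alpha}\le t/r_0\le4^{-k/\alpha}$.

Next,
\[
\int_1^\infty\pi_a(A^c)\,\frac{da}a
=\int_0^\infty\P_x(Y_t\notin D)\,e^{-t}\,\frac{dt}t,\qquad
|\P_x(Y_t\notin D)-\P_z(Y_t\notin D)|\le C|x-z|\,t^{-1/\alpha}.
\]
So Proposition \ref{p:spitzer} and the second comparison in Lemma
\ref{l:green} give Theorem \ref{t:one} for mean exit times, with $W$, $\theta$
and $r^2$ replaced by $Y$, $1$ and $r^\alpha$. Since
$\P_z(Y_t\in N)\ge c\,\Lambda(z,\rho t^{1/\alpha})$, Proposition \ref{p:two}
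follows with the same replacements. The two proofs above now apply. In the
second one, take $(\beta r)^\alpha\le t\le r^\alpha$ and use that $q_1$ is
bounded.
\end{proof}

\section{Explicit Green function estimates at tangent points}

We first show that, on a Lipschitz graph, the integral in \eqref{e:lin2}
differs from its half-space value by a bounded amount at almost every point.

\begin{lemma}\label{l:sing}
Let $f:\R^{d-1}\to\R$ be $L$-Lipschitz, and let $m:(0,1)\to[0,1]$ be
measurable. For $z=(\wt z,f(\wt z))$, put
$b_t(z)=\P_z(W_t^d\le f(\wt W_t))-\frac12$. Then, for almost every $\wt z$,
\[
\sup_{0<r<1}\Big|\int_{r^2}^1b_t(z)\,m(t)\,\frac{dt}t\Big|<\infty.
\]
\end{lemma}

\begin{proof}
Let $p_t^{(k)}$ be the Gaussian kernel in $\R^k$, and set
\[
K_t(v)=p_t^{(d-1)}(\wt v)\int_0^{v_d}p_t^{(1)}(s)\,ds,\qquad
K(v)=\int_0^1K_t(v)\,m(t)\,\frac{dt}t.
\]
With $y=(\wt y,f(\wt y))$, we have $b_t(z)=\int K_t(y-z)\,d\wt y$. The kernels
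$K_t$ are odd, $K_t(v)=t^{(1-d)/2}K_1(v/\sqrt t)$, and
$|\nabla^kK_1(v)|\le C_ke^{-|\wt v|^2/8}$. So $K$ is odd, and
$|\nabla^kK(v)|\le C_k|\wt v|^{1-d-k}$.

Multiply $K$ by a smooth even function, homogeneous of degree zero, that equals
$1$ on $\{|v_d|\le L|\wt v|\}$ and vanishes near the $v_d$-axis. This does not
change $K(y-z)$, and it produces a kernel to which Theorem \ref{t:CZ} applies.
Take $F$ in that theorem to be the indicator of a large ball, and note that $K$
is absolutely integrable over $\{|\wt y-\wt z|>1\}$. We get
\[
\sup_{0<r<1}\Big|\int_{|y-z|>r}K(y-z)\,d\wt y\Big|<\infty
\quad\text{for almost every }\wt z.
\]
Finally, since $|K_t(v)|\le p_t^{(d-1)}(\wt v)$, the last integral differs from
$\int_{r^2}^1b_t(z)m(t)\,dt/t$ by at most
\[
\int_{r^2}^1\int_{|\wt v|\le r}p_t^{(d-1)}(\wt v)\,d\wt v\,\frac{dt}t
+\int_0^{r^2}\int_{|\wt v|>r/(1+L)}p_t^{(d-1)}(\wt v)\,d\wt v\,\frac{dt}t
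\le C(d,L).\qedhere
\]
\end{proof}

\begin{prop}\label{p:lower}
Let $f:\R^{d-1}\to\R$ be Lipschitz, let $h>\max_{|\wt x|\le\rho}f(\wt x)$, and
put $\Omega=\{x:|\wt x|<\rho,\ f(\wt x)<x_d<h\}$. At $\HH^{d-1}$-almost every
$z=(\wt z,f(\wt z))$ with $|\wt z|<\rho$, the boundary has a tangent plane, with
inner normal $n$, and
\[
\liminf_{\Gamma(z,n,\beta)\ni x\to z}\frac{s_\Omega(x)}{V(|x-z|)}>0
\qquad\text{for every }\beta\in(0,1).
\]
\end{prop}

\begin{proof}
Let $\psi(\lambda)=\phi(1+\lambda)/\phi(1)$ and
$\psi^*(\lambda)=(1+\lambda)/\psi(\lambda)$. Both belong to $\CC$, and
$\psi(|\xi|^2)\psi^*(|\xi|^2)=1+|\xi|^2$. By Proposition \ref{p:prod},
\begin{equation}\label{e:three}
u_\Omega^W(x)\le u_\Omega^\psi(x)\,u_\Omega^{\psi^*}(x).
\end{equation}
We estimate the three terms. Let $z$ be a point where Theorem \ref{t:Dahl}
holds, and where Lemma \ref{l:sing} holds with $m=\theta_{\psi^*}$. Let
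$x\in\Gamma(z,n,\beta)$, with $r=|x-z|$ small.

By Lemma \ref{l:green}, $u_\Omega^W(x)\ge c\int G_\Omega^W(x,y)\,dy$. The mean
value property on a small ball around $x_0$ shows that this is at least
$c\,G_\Omega^W(x,x_0)$. So Theorem \ref{t:Dahl} gives
$u_\Omega^W(x)\ge c_{z,\beta}\,r$.

Under the measure with density $e^{\phi(1)t-S_t}$ on the time interval $[0,t]$,
the process $S$ is a subordinator with Laplace exponent
$\phi(1+\lambda)-\phi(1)$. Rescaling time by the factor $\phi(1)$, we get
\[
u_\Omega^\psi(x)=\phi(1)\,\E_x\int_0^{\tau_\Omega}e^{-S_t}\,dt
\le\phi(1)\,s_\Omega(x).
\]

Finally, $\Omega$ lies above the graph of $f$, so
$\P_z(W_t\notin\Omega)\ge\frac12+b_t(z)$. By \eqref{e:lin2}, Lemma
\ref{l:sing} and Lemma \ref{l:theta}(a),
\[
u_\Omega^{\psi^*}(x)\le C_z\,\psi^*(r^{-2})^{-1/2}\le C_z\,\frac r{V(r)}.
\]
The last step uses that $\lambda/\phi(\lambda)$ is increasing. Inserting the
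three estimates in \eqref{e:three} gives $s_\Omega(x)\ge c_{z,\beta}V(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rect}(b)]
We use the standard sawtooth construction. Let $D$ be bounded and open. Consider
the truncated cones
\[
\Gamma=\{y:L|y-(y\cdot n)n|<y\cdot n<h\},
\]
where $L,h>0$ are rational and $n$ runs through a countable dense set of unit
vectors. The points of $\partial D$ at which $D$ contains a cone are covered by
countably many nonempty sets $F$ of the following kind: for one such $\Gamma$,
we have $F\subset\partial D$ and $F+\Gamma\subset D$, and $F$ lies in an open
ball of radius $\rho=h/(10(L+1))$.

Choose coordinates in which this ball is $B_\rho$ and $n$ is the last basis
vector. Put
\[
f(\wt y)=\inf_{z\in F}\big(z_d+L|\wt y-\wt z|\big),\qquad
\Omega=\{y:|\wt y|<2\rho,\ f(\wt y)<y_d<h/2\}.
\]
Then $f$ is $L$-Lipschitz, $f\le\rho+3L\rho<h/2$ for $|\wt y|\le2\rho$, and
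$\Omega\subset F+\Gamma\subset D$. Each $z\in F$ lies on the graph of $f$, since
otherwise $z\in F+\Gamma\subset D$.

Apply this to $D_1$ and $D_2$, and use Proposition \ref{p:lower}, Lemma
\ref{l:green} and the inequality $s_D\ge s_\Omega$. A point at which both sets
contain a cone lies in $\partial D_1\cap\partial D_2$. At $\HH^{d-1}$-almost
every such point $z$, we obtain unit vectors $n_1,n_2$ such that, for every
$\beta$,
\[
x\in D_i\quad\text{and}\quad g_i(x)\ge c_{z,\beta}\,V(|x-z|)
\qquad\text{for }x\in\Gamma(z,n_i,\beta)\text{ near }z.
\]
Since $D_1$ and $D_2$ are disjoint, $n_1=-n_2$. Thus $z$ is a tangent point.
Also $M_i(z,r)\ge c_zV(r)$ for small $r$ and $i=1,2$, so $z\in E$.

Proposition \ref{p:two} gives $M_1M_2\le CV^2$. The lower bound on each side
therefore yields the upper bound $M_i(z,r)\le C_zV(r)$ on the other. Since
$\delta_{D_i}(x)\asymp|x-z|$ in $\Gamma(z,n_i,\beta)$ near $z$, we have proved
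\eqref{e:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:rect}(b), almost every tangent point satisfies (i). Let
\[
E'=\Big\{z\in\partial D_1\cap\partial D_2:\
\int_0^1J(z,t)\,\frac{dt}t<\infty\Big\}.
\]
This is a Borel set, and $E\subset E'$ by Proposition \ref{p:two}. It is enough
to show that almost every point of $E'$ is a tangent point. By \eqref{e:epsJ}
and Theorem \ref{t:FTV}, the set $E'$ is rectifiable.

Let $z\in E'$. By \eqref{e:J0}, \eqref{e:nondeg} and \eqref{e:solid}, there are
unit vectors $n_r$ such that, as $r\to0$,
\begin{equation}\label{e:L1}
|B(z,2r)\cap(z+H_{n_r})\setminus D_1|
+|B(z,2r)\cap(z+H_{-n_r})\setminus D_2|=o(r^d).
\end{equation}
We claim that, for each $\beta\in(0,1)$ and all small $r$,
\begin{equation}\label{e:caps}
\begin{split}
\{x\in B(z,r):(x-z)\cdot n_r>\beta r\}&\subset D_1,\\
\{x\in B(z,r):(x-z)\cdot n_r<-\beta r\}&\subset D_2.
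\end{split}
\end{equation}
Suppose that a point $x$ of the first set is not in $D_1$. By \eqref{e:L1}, the
ball $B(x,\beta r/2)$ meets $D_1$ when $r$ is small. So it contains a point
$y\in\partial D_1$. The ball $B(y,\beta r/2)$ lies in
$B(z,2r)\cap(z+H_{n_r})$. By \eqref{e:vol}, at least the fraction $\kappa$ of it
lies outside $D_1$. This contradicts \eqref{e:L1} for small $r$. The second
inclusion is proved in the same way.

Since $E'$ misses $D_1\cup D_2$, the claim shows that $E'\cap B(z,r)$ lies
within distance $o(r)$ of the hyperplane $z+n_r^\perp$. On the other hand,
almost every $z\in E'$ is a density point of $E'\cap\Sigma$ in some $C^1$
hypersurface $\Sigma$. Let $n$ be a unit normal to $\Sigma$ at such a point.
Then every point of $(z+n^\perp)\cap B(z,r/2)$ lies within distance $o(r)$ of
$E'$. It follows that $|n_r\cdot n|\to1$.

By \eqref{e:caps}, a short segment $\{z+tn:0<t<t_1\}$ is contained in
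$D_1\cup D_2$. Being connected, it lies in one of the two sets. So $n_r\cdot n$
has constant sign for small $r$. After replacing $n$ by $-n$ if necessary, we
have $n_r\to n$. Applying \eqref{e:caps} with $r=2|x-z|$ now shows that $z$ is a
tangent point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conv}]
Two-sided $\kappa$-fatness and the assumed lower bounds give
$M_i(z,r)\ge c\,V(r)$ for all $z\in\partial D$ and $r\le1$. Theorem
\ref{t:quant} then bounds $\int_r^1\eps(z,t)^2\,dt/t$ uniformly in $z$ and $r$.
Also $\partial D\subset E$, so the remaining assertions follow from Theorems
\ref{t:rect}(a) and \ref{t:main}.
\end{proof}

\end{document}
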